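\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=\roman*)}

\title{Hawkes graphs under hidden confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the causal reading of a Hawkes graph can be checked on the data. If excitation vanishes at lag zero, then the fitted Hawkes kernel at lag zero equals, up to normalization, the covariance of the unexplained intensities. So a vertex is free of hidden causes exactly when one second-order statistic vanishes. From this we derive a test for hidden vertices and simultaneous finite-sample confidence intervals for causal edge weights. The intervals stay valid under hidden vertices, random environments, feedback and nonlinearity. They need bounds on intensities and responses and the absence of fast inhibition, but no stationarity, mixing, faithfulness or instruments. If nothing is hidden and the kernels start like $t^\beta$, then their length after time $T$ is $T^{-\beta/(2\beta+1)}$, up to a power of $\log(dT)$, for $d$ event types. With a transmission delay this is the parametric rate. We prove that the rate is optimal for the intervals and for the test, and that for instantaneous self-excitation ($\beta=0$) the problem has no solution in this generality.
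\end{abstract}

\section{Introduction}
This paper addresses two questions about multitype event-stream data. Can we tell whether the recorded streams have unrecorded causes? And what can we say about their causal effects on each other, without assuming that such causes are absent?

The Hawkes process \citep{hawkes71} is the standard model for mutually exciting events. \citet{ek16} summarize it by the \emph{Hawkes graph}, whose edge $(i,j)$ carries the expected number of type-$j$ children of a type-$i$ event, and they estimate this graph with confidence intervals. They also point out that an unobserved factor can produce a plausible graph where there is no causation. They close with the problem of testing whether an observed Hawkes graph is \emph{complete}, that is, free of such factors.

Later work treats hidden causes through restrictions on their structure. \citet{wang21} remove confounding that is spread thinly over many vertices. \citet{jin26} find hidden vertices by rank tests, given a common kernel shape, rank faithfulness and conditions on the hidden paths. \citet{mogensen22} identifies effects in suitable graphs. \citet{saccomano24} obtain exact intervals for a synaptic effect when the background is slower than the synapse. \citet{jung26} prove generic local identification for one latent signal and two or three streams. Extending an example of \citet{hawkes71}, they also construct confounded models with the same spectrum as a Hawkes process.

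We put no structure on the hidden causes. Our starting point is that, given \emph{all} causes, the count of a stream in a short window has variance equal to its mean, apart from excitation within the window. Excitation and hidden causes can both only add variance. So the overdispersion of the residuals bounds the total strength of the hidden causes, and hence the bias that they produce. This leads to three results.
\begin{enumerate}
\item In a stationary system, the confounding bias of the fitted kernel at lag zero is a normalized covariance matrix, which controls the bias at all other lags (Theorem~\ref{thm:zero}). In a Hawkes network without instantaneous self-excitation, the fitted self-excitation of a vertex is positive at lag zero if and only if the vertex has a hidden parent.
\item A convex program gives confidence intervals for all causal edge weights that are valid whether or not the graph is complete (Theorem~\ref{thm:ci}), and a test of completeness (Theorem~\ref{thm:test}). At complete graphs the intervals shrink at rate $T^{-\beta/(2\beta+1)}$, up to logarithms. Here $\beta$ describes only how excitation \emph{starts}. It need not be known for the intervals, and no smoothness is required.
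\item Apart from logarithms, no valid procedure does better at any complete model whose self-excitation starts like $t^\beta$ (Theorem~\ref{thm:lower}).
\end{enumerate}

Several ingredients are classical. Overdispersion as a sign of heterogeneity, and its ambiguity with contagion, are discussed by \citet{feller43}; \citet{park15} use it to order Poisson graphical models. Neurophysiologists read a correlation peak at lag zero as common input \citep{perkel67}. For linear state-space models, the lag-zero identity reduces to the formula for the Kalman gain; compare Theorem~1 of \citet{jung26}. Bounding a bias by a product of two residual norms is the principle of omitted-variable sensitivity analysis \citep{chernozhukov21}. There the norms must be guessed, whereas here the data bound them. We know of no earlier test or interval for Hawkes graphs with guarantees against unstructured confounding.

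Section~\ref{sec:def} defines the causal graph and proves the lag-zero identity. Section~\ref{sec:est} contains the finite-sample results and the lower bounds. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:con} concludes.

\section{Definitions}\label{sec:def}
We write $[d]=\{1,\dots,d\}$. The index pair $(i,j)$ always refers to the effect of $i$ on $j$. Kernels vanish on $(-\infty,0]$. Matrix kernels are multiplied by $(f*g)_{ij}=\sum_l f_{il}*g_{lj}$, with unit $I$. Limits at $0+$ are essential limits.

\subsection{Event-stream systems and the causal graph}
The filtration in the next definition contains everything that has happened, recorded or not.

\begin{definition}
An \emph{event-stream system} consists of a filtration $(\F_t)_{t\in\R}$ satisfying the usual conditions and adapted simple point processes $N_1,\dots,N_d$, the \emph{recorded streams}. They have no common events and have predictable intensities $\lambda_i$ with $\E\lambda_i(t)^2$ locally bounded. Set $M_i(\d t)=N_i(\d t)-\lambda_i(t)\d t$. The \emph{response} $\rho_{ij}(u,t)$ is jointly measurable, predictable in $u$, zero for $u\ge t$, and satisfies
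\begin{equation}\label{eq:rho}
\E\Big[\lambda_j(t)\int H\,\d M_i\Big]=\E\int H(u)\rho_{ij}(u,t)\lambda_i(u)\,\d u
\end{equation}
for all $t$ and all bounded predictable $H$ that vanish outside a bounded interval.
\end{definition}

The response exists: it is the integrand in the orthogonal projection of $\lambda_j(t)$ onto the stochastic integrals with respect to $M_i$. It measures the effect of an intervention. If the system is generated by thinning Poisson random measures, then $\rho_{ij}(u,t)$ is the expected change of $\lambda_j(t)$, given $\F_{u-}$, when a type-$i$ event is inserted at $u$; see \citet{last11}.

\begin{definition}\label{def:graph}
The \emph{average response} on $(0,T]$ is
\[
\psi_{ij}(v)=\frac1{N_i((0,T])}\int_{(0,T]}\rho_{ij}(u,u+v)\,N_i(\d u),
\]
or $\rho_{ij}(0,v)$ if there is no type-$i$ event. The \emph{causal kernel} $h$ solves $(I-h)*(I+\psi)=I$. The \emph{causal Hawkes graph} has edge weights
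\[
a_{ij}=\int_0^\infty\varphi(v)h_{ij}(v)\,\d v,\qquad \varphi(v)=\min\{1,(2-v)_+\}.
\]
\end{definition}

Thus $h$ is the Hawkes kernel that reproduces the average effects of the observed events. In nonlinear systems it may be random. The time unit is the memory of the model that we intend to fit. If $h_{ij}$ is supported in $[0,1]$, then $a_{ij}=\int h_{ij}$ is the usual edge weight.

The main example is a \emph{Hawkes network} on a finite vertex set $V\supset[d]$:
\[
\lambda_j(t)=\eta_j(t)+\sum_{m\in V}\int f_{mj}(t-u)N_m(\d u),\qquad j\in V.
\]
Here the $f_{mj}\ge0$ are bounded, and the \emph{environment} $\eta_j(\cdot)\ge0$ is measurable with respect to every $\F_t$. The vertices outside $[d]$ are \emph{hidden}.

\begin{proposition}\label{prop:walks}
In a Hawkes network, $\rho_{ij}(u,t)=\Psi_{ij}(t-u)$, where $\Psi=\sum_{n\ge1}f^{*n}$. The causal kernel $h_{ij}$ is the sum of $f_{im_1}*f_{m_1m_2}*\dots*f_{m_nj}$ over all walks from $i$ to $j$ whose $n\ge0$ interior vertices are hidden.
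\end{proposition}
\begin{proof}
Let $H$ vanish on $(-\infty,s]$. Substitute $N_m(\d u)=M_m(\d u)+\lambda_m(u)\d u$ for $u>s$ and solve the resulting Volterra equation. This writes $\lambda_j(t)$ as an $\F_s$-measurable term plus $\sum_m\int_{(s,t)}\Psi_{mj}(t-u)M_m(\d u)$. The isometry for stochastic integrals gives \eqref{eq:rho}. Cutting a walk at its visits to $[d]$ shows that the stated kernel satisfies $\psi=\sum_{n\ge1}h^{*n}$.
\end{proof}

For any kernel $g$ on $[d]$, the identity $(I-h)*(I+\psi)=I$ gives
\begin{equation}\label{eq:kappa}
h-g=(I-h)*\kappa,\qquad\text{where }\kappa:=\psi-g-\psi*g .
\end{equation}

\subsection{Completeness}
\begin{definition}
A vertex $j\in[d]$ is \emph{complete} if $\lambda_j(t)=\eta+\sum_{i\in[d]}\int f_{ij}(t-u)N_i(\d u)$ for a constant $\eta$ and deterministic kernels $f_{ij}\in L^1\cap L^2$.
\end{definition}

This concerns the intensity given all causes, and not only given the recorded past. The following proposition shows in the simplest setting why the recorded law can settle such a matter. It needs neither linearity nor stationarity.

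\begin{proposition}\label{prop:suff}
Let $\ell_j$ be the intensity of $N_j$ with respect to the recorded history, and let $\delta>0$. Suppose that $\ell_j(t)$ is $\F_{t-\delta}$-measurable for all $t$, and that $\rho_{jj}(u,t)\ge0$ for $t-u\le\delta$. Then $\lambda_j=\ell_j$ almost everywhere.
\end{proposition}
\begin{proof}
Let $J=(s,s']$ have length at most $\delta$, and set $\xi=\int_J(\lambda_j-\ell_j)\d t$. Both $M_j(J)$ and $M_j(J)+\xi$ are increments of a compensated version of $N_j$, so both have second moment $\E N_j(J)$. Hence $\E\xi^2=-2\E[M_j(J)\xi]$. As $\int_J\ell_j$ is $\F_s$-measurable, \eqref{eq:rho} gives $\E[M_j(J)\xi]=\E\iint_{J^2}\rho_{jj}(u,t)\lambda_j(u)\,\d u\,\d t\ge0$. Thus $\xi=0$.
\end{proof}

For the rest of this section, let $(N,\lambda)$ be stationary with $\Lambda_i=\E\lambda_i(0)>0$. We use the population average $\psi_{ij}(v)=\E[\lambda_i(-v)\rho_{ij}(-v,0)]/\Lambda_i$, which is in $L^2$ by Bessel's inequality, and the corresponding $h$.

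Suppose that the best linear predictor of $\lambda_j$ has the form $\ell_j(t)=\tilde\eta_j+\sum_i\int g_{ij}(t-u)N_i(\d u)$ with $g_{ij}\in L^1\cap L^2$. This means that $e_j(t)=\lambda_j(t)-\ell_j(t)$ is centred and orthogonal to all recorded counts before $t$. These are the Wiener--Hopf equations. They involve only the first two moments of $N$, and $g$ is the target of nonparametric Hawkes estimation \citep{bacry16}.

\begin{theorem}\label{thm:zero}
Set $K_{ij}(v)=\E[e_i(0)e_j(v)]/\Lambda_i$ for $v>0$. Then
\begin{equation}\label{eq:zero}
g-h=(I-h)*K\qquad\text{and}\qquad \Lambda_i\,(g_{ij}-h_{ij})(0+)=\E[e_i(0)e_j(0)].
\end{equation}
This has the following consequences.
\begin{enumerate}
\item If $h_{jj}(0+)=0$, then $\E e_j(0)^2=\Lambda_jg_{jj}(0+)$, and $j$ is complete if and only if $g_{jj}(0+)=0$.
\item If, for every $j$, $h_{jj}\ge0$ near zero and $g_{jj}(0+)$ exists, then
\[
\E e_j(0)^2\le\Lambda_jg_{jj}(0+),\qquad K_{ij}(v)^2\le\frac{\Lambda_j}{\Lambda_i}\,g_{ii}(0+)\,g_{jj}(0+).
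\]
In particular, $g_{jj}(0+)=0$ implies that $j$ is complete and that $g_{ij}=h_{ij}$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x$ be a bounded function with compact support in $(-\infty,0)$. The variable
\[
\int x\,\d N_i-\int x(u)\ell_i(u)\,\d u=\int x\,\d M_i+\int x(u)e_i(u)\,\d u
\]
is an $L^2$-limit of affine functions of past counts, so it is orthogonal to $e_j(0)$. In $\ell_j(0)$, substitute $N_l(\d u)=M_l(\d u)+\lambda_l(u)\d u$. The isometry and \eqref{eq:rho} give
\[
\E\Big[e_j(0)\int x\,\d M_i\Big]=\Lambda_i\int x(u)\kappa_{ij}(-u)\,\d u .
\]
As $x$ is arbitrary, $\kappa=-K$ almost everywhere. Now \eqref{eq:kappa} gives the first identity.

A measurable stationary square-integrable process is continuous in mean square. So $K$ is bounded and continuous, and $(h*K)(v)\to0$ as $v\downarrow0$. This gives the second identity. The consequences follow from the Cauchy--Schwarz inequality and the fact that $j$ is complete exactly when $e_j=0$.
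\end{proof}

\begin{corollary}\label{cor:hidden}
Consider a stationary subcritical Hawkes network with constant immigration, in which all vertices have positive mean intensity. Let $j\in[d]$ and $f_{jj}(0+)=0$. Then $g_{jj}(0+)>0$ if $j$ has a hidden parent, and $g_{jj}(0+)=0$ otherwise.
\end{corollary}
\begin{proof}
The recorded covariance density is in $L^1\cap L^2$, and the spectral density is uniformly positive definite. A Wiener--Hopf operator with integrable kernel and such a symbol is invertible on $L^1\cap L^2$ \citep{gohberg58}, so $g$ exists. Walks of length at least two contribute $O(v)$ to $h_{jj}(v)$, so $h_{jj}(0+)=0$.

Put $g_{mj}=0$ for hidden $m$, and $y=(I+\Psi)*(f-g)_{\cdot j}$. Then $e_j(t)=\sum_{m\in V}\int y_m(t-u)M_m(\d u)$, so $\E e_j(0)^2=\sum_m\Lambda_m\int y_m^2$. If this vanishes, then $f_{\cdot j}=g_{\cdot j}$ and $j$ has no hidden parent. Conversely, a vertex without hidden parents is complete. Apply Theorem~\ref{thm:zero}~i).
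\end{proof}

\section{Estimation}\label{sec:est}
We now drop stationarity and observe $N_1,\dots,N_d$ on $(0,T]$, for an integer $T\ge3$. The targets are those of Definition~\ref{def:graph}. Fix $B\ge1$, $\delta\in(0,1/2]$ and $\alpha\in(0,1)$, and put $\omega=\log(dT/\alpha)$. Up to Section~\ref{sec:lower}, constants $C,C_0,C_1,C_2$ and those in $O(\cdot)$ depend only on $B$ and $\delta$.

\begin{definition}
The class $\cS$ consists of all event-stream systems such that, for $i,j\in[d]$,
\begin{enumerate}[label=(S\arabic*)]
\item $\E\exp\big(B^{-1}\sup_{n<t\le n+1}\lambda_i(t)\big)\le2$ for all integers $n$;
\item $\sum_{l\in[d]}|\rho_{il}(u,t)|\le B$ for $t-u\le5$;
\item $\rho_{ij}(u,t)\ge0$ for $t-u\le\delta$.
\end{enumerate}
\end{definition}

Only (S3), the absence of fast inhibition, is structural. It holds in every Hawkes network. There, (S2) follows from a bound on $\sum_lf_{ml}(t)$, whatever the number of hidden vertices. Condition (S1) holds for large $B$ in stationary subcritical networks with bounded, compactly supported kernels, because their counts have exponential moments \citep{hansen15}. From $h=\psi-h*\psi$, (S2) and Gronwall's lemma we get
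\begin{equation}\label{eq:gron}
\sum_l|h_{il}(v)|\le Be^{Bv},\qquad v\le5 .
\end{equation}

\subsection{Earlier results}
We use two martingale inequalities. If $H$ is predictable and $|H|\le a$, then
\begin{equation}\label{eq:bern}
\P\Big[\Big|\int_0^TH\,\d M_i\Big|\ge x,\ \int_0^TH^2\lambda_i\,\d t\le\sigma^2\Big]\le2\exp\Big(-\frac{x^2}{2(ax+\sigma^2)}\Big);
\end{equation}
see \citet{vdg95}. For martingale differences $Y_n$ and $q\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\sum_nY_n\Big\|_{L^q}\le q\Big(\sum_n\|Y_n\|_{L^q}^2\Big)^{1/2};
\end{equation}
see \citet{burkholder88}.

\subsection{The defect of a fitted model}
Let $\cD$ be the set of powers of $1/2$ in $[\delta/(4T),\delta/2]$. For a bin size $\Delta\in\cD\cup\{1\}$, set $k(v)=k_\Delta(v)=\Delta^{-1}(1-|v|/\Delta)_+$. For finite signed measures $\mu,\nu$, define the binned cross-moment
\[
\ip\mu\nu(v)=\frac1T\iint k(t-u-v)\,\mu(\d u)\nu(\d t)=\frac1{T\Delta^2}\int\mu\big((x,x+\Delta]\big)\,\nu\big((x+v,x+v+\Delta]\big)\,\d x,
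\]
and $\|\mu\|_{(\Delta)}^2=\ip\mu\mu(0)$. We have $\ip\mu\nu(v)=\ip\nu\mu(-v)$, $\ip\mu{\nu*g}=\ip\mu\nu*g$, and $|\ip\mu\nu(v)|\le\|\mu\|_{(\Delta)}\|\nu\|_{(\Delta)}$. A unit window is a union of $1/\Delta$ bins, so $\|\mu\|_{(1)}\le\|\mu\|_{(\Delta)}$.

Inside brackets and residuals, $N_i$, $M_i$, $\lambda_i\,\d t$ and Lebesgue measure $L$ are restricted to $(0,T]$. Put $\hL_i=N_i((0,T])/T$ and $\hL=\min_i\hL_i$.

\begin{definition}\label{def:defect}
Let $\Theta$ be the set of $\theta_j=(\eta_j,g_{1j},\dots,g_{dj})$ with kernels supported in $[0,1]$ and $|\eta_j|+\sum_i\int|g_{ij}|\le B$. For $\Delta\in\cD$, let $\Theta_\Delta$ be the subset on which all kernels vanish on $[0,2\Delta]$. The \emph{residual} of $\theta_j$ is $R_j=N_j-\eta_jL-\sum_lN_l*g_{lj}$. Its \emph{defect} is
\[
D_j(\theta_j)=\max_{i\in[d]}\ \sup_{0\le v\le3}\ \max\Big\{|\ip L{R_j}(v)|,\ \big|\ip{N_i}{R_j}(v)-1_{\{i=j\}}\hL_jk(v)\big|\Big\}.
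\]
\end{definition}

The defect is the error in the empirical Wiener--Hopf equations. The essential point is that it includes the lags near zero, where the kernels in $\Theta_\Delta$ are not allowed to act. At $i=j$ and $v=0$ it measures overdispersion.

All the probability that we need for the upper bounds is in the next lemma.

\begin{lemma}\label{lem:noise}
Assume (S1) and (S2). There is $C_0$ such that, with $\varepsilon=\varepsilon_\Delta=C_0\omega^3(T\Delta)^{-1/2}$, the following hold on an event $\Omega_0$ of probability at least $1-\alpha$.
\begin{enumerate}
\item $N_i((n,n+1])+\sup_{n<t\le n+1}\lambda_i(t)\le C\omega$ for all $i$ and $-1\le n<T$.
\item For all $\Delta\in\cD\cup\{1\}$, $i,j\in[d]$ and $|v|\le4$, the quantities
\[
\ip{M_i}L(v),\qquad\ip{M_i}{M_j}(v)-1_{\{i=j\}}\hL_ik(v),\qquad\ip{M_i}{\lambda_j}(v)-\hL_i(k*\psi_{ij})(v)
\]
are at most $\varepsilon$ in absolute value.
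\end{enumerate}
\end{lemma}
\begin{proof}
For a unit interval $J$, the exponential supermartingale of $N_i$ and the Cauchy--Schwarz inequality give $(\E e^{xN_i(J)})^2\le\E\exp\big((e^{2x}-1)\int_J\lambda_i\big)$. Take $e^{2x}-1=1/B$. By (S1), both terms in i) have uniformly bounded exponential moments, and hence $L^q$-norms at most $Cq$. A union bound gives i) with probability at least $1-\alpha/2$.

On the event i), the functions in ii) are Lipschitz in $v$ with constant $C\omega^2T^3$. So it suffices to treat a grid of mesh $T^{-4}$. There are then at most $Cd^2T^5$ choices of $(\Delta,i,j,v)$. It is enough to bound each quantity, on i), with failure probability $Ce^{-C'\omega}$ for a large constant $C'$.

The first quantity is $T^{-1}\int H\,\d M_i$ with deterministic $|H|\le1$, and \eqref{eq:bern} applies.

In $\ip{M_i}{M_j}(v)$, the diagonal $u=t$ contributes exactly $1_{\{i=j\}}\hL_ik(v)$. The region $u<t$ contributes $T^{-1}\int_0^TH\,\d M_j$, where $H(t)=\int_{(0,t)}k(t-u-v)M_i(\d u)$ is predictable. On i), $|H|\le a:=C\omega/\Delta$ and $\int|H|\le C\omega T$, so $\int H^2\lambda_j\le C\omega^3T/\Delta$. Apply \eqref{eq:bern} to $H1_{\{|H|\le a\}}$. Since $T\Delta\ge\delta/4$, we get the bound $C\omega^2(T\Delta)^{-1/2}$. The region $t<u$ is symmetric.

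For the third quantity, let $0\le n<T$ and
\[
Y_n=\int_0^T\!\!\int_{(n,n+1]}k(t-u-v)\big[\lambda_j(t)M_i(\d u)-\rho_{ij}(u,t)N_i(\d u)\big]\,\d t .
\]
Apply \eqref{eq:rho} with $H(u)=1_A1_{(n,n+1]}(u)k(t-u-v)$ for $A\in\F_n$. Since $\rho_{ij}$ is predictable in $u$, this gives $\E[Y_n|\F_n]=0$. Moreover, $Y_n$ is $\F_{n+6}$-measurable. As $\int k=1$, (S1) and (S2) give $\|Y_n\|_{L^q}\le Cq^2$. Along each residue class modulo $6$, the $Y_n$ are martingale differences, so $\|\sum Y_n\|_{L^q}\le Cq^3\sqrt T$ by \eqref{eq:burk}. Markov's inequality with $q=C'\omega$ gives $|T^{-1}\sum Y_n|\le C\omega^3T^{-1/2}$. Finally, $T^{-1}\sum Y_n$ differs from the third quantity only by the omission of $t>T$ in the response term. This costs at most $BN_i((T-5,T])/T\le C\omega/T$.
\end{proof}

From here on we argue pathwise on $\Omega_0$. Adding the last two bounds of the lemma gives
\begin{equation}\label{eq:MN}
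\ip{M_i}{N_l}(v)=\hL_i\big(1_{\{i=l\}}k+k*\psi_{il}\big)(v)+O(\varepsilon),\qquad|v|\le4 .
\end{equation}
For $\theta_j\in\Theta$, define the \emph{unexplained input} $Z_j=R_j-M_j=\lambda_j-\eta_jL-\sum_lN_l*g_{lj}$. Convolve \eqref{eq:MN} with $g_{lj}$ and sum over $l$. With $\kappa$ from \eqref{eq:kappa} we obtain, simultaneously for all $\theta_j\in\Theta$,
\begin{equation}\label{eq:MZ}
\ip{M_i}{Z_j}(v)=\hL_i(k*\kappa_{ij})(v)+O(\varepsilon),\qquad|v|\le3 .
\end{equation}
Neither side of \eqref{eq:MZ} is observable. The next lemma bounds both by the defect.

\begin{lemma}\label{lem:key}
Let the system be in $\cS$. Let $\Delta\in\cD$ and $\theta_1,\dots,\theta_d\in\Theta_\Delta$, and set $\Gamma_j=D_j(\theta_j)+\varepsilon$. On $\Omega_0$, for all $i,j\in[d]$,
\[
\|Z_j\|_{(\Delta)}^2\le C\Gamma_j,\qquad\hL_i\sup_{v\le2}|(k*\kappa_{ij})(v)|\le C\big(\Gamma_j+\sqrt{\Gamma_i\Gamma_j}\big).
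\]
\end{lemma}
\begin{proof}
Let $0\le v\le2$. Expanding $R_i$ gives
\[
\ip{R_i}{R_j}(v)=\ip{N_i}{R_j}(v)-\eta_i\ip L{R_j}(v)-\sum_l\int g_{li}(y)\ip{N_l}{R_j}(v+y)\,\d y .
\]
In the integral, $v+y\in[2\Delta,3]$, where $k$ vanishes. Hence
\[
\big|\ip{R_i}{R_j}(v)-1_{\{i=j\}}\hL_jk(v)\big|\le(1+B)D_j(\theta_j).
\]
Now write $R=M+Z$, and use Lemma~\ref{lem:noise} and \eqref{eq:MZ}. This yields
\begin{equation}\label{eq:star}
\hL_i(k*\kappa_{ij})(v)+\hL_j(k*\kappa_{ji})(-v)+\ip{Z_i}{Z_j}(v)=O(\Gamma_j).
\end{equation}
On $(0,2\Delta]$ we have $g=0$, so there $\kappa=\psi\ge0$ by (S3). Thus all entries of $k*\kappa$ are nonnegative on $[-\Delta,\Delta]$, and they vanish to the left of $-\Delta$.

For $i=j$ and $v=0$, all three terms in \eqref{eq:star} are nonnegative. This proves the first claim. It follows that the third term is $O(\sqrt{\Gamma_i\Gamma_j})$ for all $i,j,v$.

For $v\ge\Delta$, the second term vanishes. For $0\le v\le\Delta$, the first two terms are both nonnegative. In either case the first term obeys the claimed bound. For $v<0$, we have $0\le(k*\kappa_{ij})(v)\le(k*\kappa_{ij})(0)$, because $k$ is nonincreasing on $[0,\infty)$.
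\end{proof}

\subsection{Estimation of the causal Hawkes graph}
\begin{definition}
For $\Delta\in\cD$ and $j\in[d]$, let $\hat\theta_j=(\hat\eta_j,\hat g_{1j},\dots,\hat g_{dj})$ minimize $D_j$ over $\Theta_\Delta$, up to an error $\varepsilon_\Delta$. Set
\[
\hat a_{ij}=\int\hat g_{ij},\qquad\Gamma_j(\Delta)=D_j(\hat\theta_j)+\varepsilon_\Delta,\qquad w_j(\Delta)=\frac{C_1}{\hL}\Big(\Gamma_j(\Delta)\max_i\Gamma_i(\Delta)\Big)^{1/2}.
\]
The \emph{confidence interval} for $a_{ij}$ is $\hat a_{ij}\pm w_j(\Delta)$, at the $\Delta\in\cD$ that minimizes $w_j$. If $\hL=0$, it is the real line.
\end{definition}

The minimization is convex, and has the form of a Dantzig selector \citep{candes07}. By the Lipschitz bound in the proof of Lemma~\ref{lem:noise}, one may discretize lags and kernels on a dyadic grid of mesh about $T^{-4}$, at a cost $O(\varepsilon)$. This gives a linear program of size polynomial in $d$ and $T$.

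Coverage will need nothing beyond $\cS$. The length depends on how excitation starts.

\begin{definition}
Let $\beta\in(0,\infty]$. A vertex $j$ is \emph{$\beta$-complete} if it is complete with $(\eta,f_{1j},\dots,f_{dj})\in\Theta$ and
\[
\sum_i|f_{ij}(v)|+\max_i\rho_{ji}(u,u+v)\le Bv^\beta\qquad\text{for all $u$ and }0<v\le\delta .
\]
We put $r_T=T^{-\beta/(2\beta+1)}$ and let $\Delta_\beta$ be the largest $\Delta\in\cD$ with $2\Delta\le\delta T^{-1/(2\beta+1)}$.
\end{definition}

For $\beta=\infty$ we read $v^\beta=0$ and $r_T=T^{-1/2}$; this is a transmission delay of length $\delta$. In a Hawkes network, the displayed condition holds for large $B$ if all kernels are $O(v^\beta)$ on $(0,\delta]$.

\begin{theorem}\label{thm:ci}
There are constants $C_1,C_2,C$ such that, for every system in $\cS$, the following hold with probability at least $1-\alpha$.
\begin{enumerate}
\item For all $\Delta\in\cD$ and $i,j\in[d]$,
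\[
|\hat a_{ij}-a_{ij}|\le w_j(\Delta)\qquad\text{and}\qquad\sup_{v\le2}\big|k_\Delta*(\hat g_{ij}-h_{ij})(v)\big|\le w_j(\Delta).
\]
\item If all vertices are $\beta$-complete, then $\min_\Delta w_j(\Delta)\le C\omega^3r_T/\hL$ for all $j$.
\item If $j$ is $\beta$-complete, then, whatever happens at the other vertices,
\[
\Gamma_j(\Delta_\beta)\le C_2\omega^3r_T\qquad\text{and}\qquad\min_\Delta w_j(\Delta)\le C\omega^3\sqrt{r_T}/\hL .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We work on $\Omega_0$. By \eqref{eq:kappa} with $g=\hat g$, we have $k*(h-\hat g)=(I-h)*(k*\kappa)$. Lemma~\ref{lem:key} and \eqref{eq:gron} therefore give the second bound in i), even with $w_j/2$, if $C_1$ is large. The function $\varphi$ is piecewise linear with integer knots, so $\varphi(t)=\Delta\sum_{n\ge0}\varphi(n\Delta)k(n\Delta-t)$ for $t>0$. Since $\varphi=1$ on the support of $\hat g$,
\[
\hat a_{ij}-a_{ij}=\Delta\sum_{n\ge0}\varphi(n\Delta)\,k*(\hat g_{ij}-h_{ij})(n\Delta).
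\]
The weights $\Delta\varphi(n\Delta)$ sum to at most $2$. This proves i).

Let $j$ be $\beta$-complete, and try the candidate $\eta_j=\eta$, $g_{ij}=f_{ij}1_{(2\Delta,1]}$. Its unexplained input comes from three sources: the kernels on $(0,2\Delta]$, the events in $(-1,0]$, and the part of $N_l*g_{lj}$ beyond $T$. By Lemma~\ref{lem:noise}~i), $Z_j$ has total variation at most $C\omega(1+T\Delta(2\Delta)^\beta)$. Also $k*N_i\le C\omega/\Delta$ and $k*L\le1$. So
\[
|\ip{N_i}{Z_j}|+|\ip L{Z_j}|\le C\omega^2\big((T\Delta)^{-1}+(2\Delta)^\beta\big).
\]
Next, $|\ip L{M_j}|\le\varepsilon$ on $[0,3]$. For $0\le v\le3$, \eqref{eq:MN} gives
\[
\ip{N_i}{M_j}(v)-1_{\{i=j\}}\hL_jk(v)=\hL_j(k*\psi_{ji})(-v)+O(\varepsilon)=O(\omega\Delta^\beta+\varepsilon).
\]
Altogether, $\Gamma_j(\Delta)\le C\omega^3\big((2\Delta)^\beta+(T\Delta)^{-1/2}\big)$. At $\Delta=\Delta_\beta$ this is at most $C_2\omega^3r_T$, which proves ii) and the first part of iii).

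For an arbitrary vertex $i$, try $\theta_i=0$. Split $\ip{N_l}{N_i}=\ip{M_l}{N_i}+\ip{\lambda_l}{N_i}$ and use \eqref{eq:MN} and Lemma~\ref{lem:noise}~i). This gives $\Gamma_i(\Delta)\le C\omega^3$, and the second part of iii) follows.
\end{proof}

\begin{remark}
Draw an edge $(i,j)$ whenever its interval excludes zero. In a Hawkes network in $\cS$, Proposition~\ref{prop:walks} shows that, with probability at least $1-\alpha$, every such edge is a true edge or a true walk through hidden vertices. Hidden common causes can widen the intervals, but they do not create edges.
\end{remark}

\subsection{Testing completeness}
For $\theta_j\in\Theta$, let $\ell_{\theta_j}(t)=\eta_j+\sum_i\int g_{ij}(t-u)N_i(\d u)$. We measure the \emph{incompleteness} of $j$ by
\[
U_j=\inf_{\theta_j\in\Theta}\frac1T\int_1^{T-1}\Big(\int_t^{t+1}(\lambda_j-\ell_{\theta_j})(x)\,\d x\Big)^2\d t .
\]
This is the mean square of the input to $j$, per unit window, that no Hawkes model on the recorded streams explains. The \emph{test} rejects $\beta$-completeness of $j$ if $\Gamma_j(\Delta_\beta)>C_2\omega^3r_T$.

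\begin{theorem}\label{thm:test}
Let the system be in $\cS$.
\begin{enumerate}
\item With probability at least $1-\alpha$, the test rejects no $\beta$-complete vertex, and $U_j\le C\Gamma_j(\Delta)$ for all $j$ and all $\Delta\in\cD$. On this event it rejects every vertex with $U_j>CC_2\omega^3r_T$.
\item Let $N_0$ be an unrecorded stream such that $(N_0,N_1,\dots,N_d)$ is a system satisfying (S1) and (S2). Let $a_{0j}$ be its causal edge weights in that system, and $\hL'=\min(\hL_0,\hL)$. With probability at least $1-2\alpha$, for all $j\in[d]$ and $\Delta\in\cD$,
\[
\hL'|a_{0j}|\le C\omega^{3/2}\sqrt{\Gamma_j(\Delta)} .
\]
On this event the test rejects every $j$ with $\hL'|a_{0j}|>C\sqrt{C_2}\,\omega^3\sqrt{r_T}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The level is Theorem~\ref{thm:ci}~iii). On $(1,T]$, the measure $Z_j$ of $\hat\theta_j$ has density $\lambda_j-\ell_{\hat\theta_j}$. So $U_j\le\|Z_j\|_{(1)}^2\le\|Z_j\|_{(\Delta)}^2\le C\Gamma_j(\Delta)$ by Lemma~\ref{lem:key}. This proves i).

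For ii), intersect $\Omega_0$ with the event of Lemma~\ref{lem:noise} for the enlarged system. Mark the kernels of that system by primes. Extend $\hat\theta_j$ by $\hat g_{0j}=0$, which does not change $Z_j$. Use \eqref{eq:MZ} in the enlarged system with bin size $1$. For $0\le l\le d$ and $|v|\le3$,
\[
\hL_l\,|(k_1*\kappa'_{lj})(v)|\le\|M_l\|_{(1)}\|Z_j\|_{(1)}+C\varepsilon_1\le C\omega^{3/2}\sqrt{\Gamma_j(\Delta)} .
\]
Here we used $\|M_l\|_{(1)}^2\le\hL_l+C\varepsilon_1\le C\omega^3$ and $\varepsilon_1\le\min\{C\omega^3,\Gamma_j(\Delta)\}$. By \eqref{eq:kappa}, $h'_{0j}=((I-h')*\kappa')_{0j}$. Moreover, $a_{0j}=(k_1*h'_{0j})(0)+(k_1*h'_{0j})(1)$. Now \eqref{eq:gron} finishes the proof.
\end{proof}

With a transmission delay, the test thus detects hidden parents down to weight about $T^{-1/4}$. Part ii) also gives a meaning to acceptance, namely an upper confidence bound for the weight of a hidden parent.

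\subsection{Optimality}\label{sec:lower}
The lower bounds hold at each single complete model. We now also allow $\beta=0$, for which $r_T=1$.

\begin{theorem}\label{thm:lower}
Let $P$ be the law of a stationary subcritical $d$-type Hawkes process with constant immigration and bounded kernels $f$ supported in $[0,1]$. Suppose that $\eta_j>0$ and $f_{jj}(v)\ge bv^\beta$ on $(0,\delta]$, for some $b>0$ and $\beta\in[0,\infty]$. Let $B$ be large enough, depending on $P$ and $\delta$. For every $\chi>0$ there is $\gamma>0$ such that, for all large $T$, the following hold.
\begin{enumerate}
\item Every interval that covers $a_{jj}$ with probability at least $1-\alpha$ throughout $\cS$ has length at least $\gamma r_T$ with $P$-probability at least $1-2\alpha-\chi$.
\item Some system in $\cS$ has $U_j\ge\gamma r_T$ with probability at least $1-\chi$, although its recorded law on $(0,T]$ is within total variation distance $\chi$ of $P$. If $\beta=0$, the recorded law is exactly $P$.
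\end{enumerate}
\end{theorem}
\begin{proof}
Let $c=c_0r_T$ with $0<c_0\le\min(b,1)$. In this proof, $C$ may depend on $P$, $B$ and $\delta$, but not on $c_0$ or $T$.

\emph{Step 1: a nearby Hawkes process.} Replace $f_{jj}$ by $\max(f_{jj},c)$ on $(0,\delta]$. Call the new kernel $f'$, its stationary law $P'$, and its response $\psi'$. If $\beta=0$, then $f'=f$. Otherwise $c\to0$, so for large $T$ all $f'$ lie below one bounded subcritical kernel. Also, $f'_{jj}-f_{jj}$ is at most $c$ and is supported in an interval of length at most $T^{-1/(2\beta+1)}$. Hence $T\int(f'_{jj}-f_{jj})^2\le c_0^2$.

Let $P''$ follow $P'$ up to time $0$ and the kernel $f$ afterwards. By the likelihood formula for point processes, the relative entropy of $P'$ with respect to $P''$, up to time $T$, is at most
\[
\eta_j^{-1}\,T\ \E'\Big(\int(f'_{jj}-f_{jj})(-u)N_j(\d u)\Big)^2\le Cc_0^2 .
\]
On $(0,T]$, the total variation distance of $P''$ from $P$ is at most that of $P'$ from $P$ on $(-1,0]$. Under the monotone coupling of the branching constructions, the latter is at most the difference of the total mean intensities, which tends to zero. By Pinsker's inequality, $P'$ is within $\chi/2$ of $P$ on $(0,T]$ if $c_0$ is small and $T$ is large.

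\emph{Step 2: a confounded system with recorded law $P'$.} Divide time into blocks $J_n=(n\delta,(n+1)\delta]$, and let $s(u)$ be the time from $u$ to the end of its block. Put $\pi_u=c1_{(0,s(u)]}$, so that $\pi_u\le f'_{jj}$. In the branching construction of $P'$, split the type-$j$ children of a type-$j$ event at $u$ into two independent Poisson processes. Their lag intensities are $\pi_u$ and $f'_{jj}-\pi_u$, and we call the first kind \emph{short}. The \emph{primary} events are the type-$j$ immigrants and, recursively, the short children of primary events.

The primary events are independent between blocks. Within a block they form a birth process with rate $\eta_j+c\nu$ after $\nu$ births. It is classical that this is a Cox process \citep{kendall66}. Indeed, let $G$ be Gamma distributed with shape $\eta_j/c$ and scale $c$. The birth process has, at points $t_1<\dots<t_\nu$ in $(0,\delta]$, the likelihood
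\[
e^{-\eta_j\delta}\prod_{m=1}^{\nu}\big(\eta_j+c(m-1)\big)e^{-c(\delta-t_m)}=\E\Big[\exp\Big(-G\int_0^\delta e^{ct}\d t\Big)\prod_{m=1}^{\nu}Ge^{ct_m}\Big].
\]
So take independent copies $G_n$ of $G$, and generate the primary events with intensity $\lambda^{\mathrm p}(t)=G_ne^{c(t-n\delta)}$ on $J_n$. Generate all other events as before. Let $\F_t$ contain all the $G_n$ and the labelled events up to $t$. The recorded law is still $P'$, but primary events no longer cause short children.

As in Proposition~\ref{prop:walks}, a nonprimary event has response $\psi'$. A primary event at $u$ has response $\psi'_{jl}-\pi_u*(I+\psi')_{jl}$, which lies between $0$ and $\psi'_{jl}$. By \eqref{eq:rho}, the merged stream $N_j$ has response
\[
\rho_{jl}(u,u+\cdot)=\psi'_{jl}-p_u*(I+\psi')_{jl},\qquad p_u=\pi_u\,\lambda^{\mathrm p}(u)/\lambda_j(u).
\]
So (S2) and (S3) hold. The $G_n$ and the counts under $P'$ have exponential moments, uniformly in $c\le1$ and large $T$, and this gives (S1). Thus this system and the complete system $P'$ both belong to $\cS$.

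\emph{Step 3: the edge weights differ.} Let $p$ be the average of $p_u$ over the type-$j$ events in $(0,T]$, and let $q=\sum_{n\ge1}p^{*n}$. Let $E^{jj}$ be the matrix unit at $(j,j)$. In the confounded system, $I+\psi=(I-pE^{jj})*(I+\psi')$. Inverting gives $I-h=(I-f')*(I+qE^{jj})$, that is, $h_{jj}=f'_{jj}-q+f'_{jj}*q$. The number $a'_{jj}=\int f'_{jj}$ is bounded away from $1$. Since $\varphi$ is nonincreasing and equals $1$ on the support of $p$,
\[
a'_{jj}-a_{jj}\ge(1-a'_{jj})\int\varphi q\ge(1-a'_{jj})\int p .
\]
Furthermore,
\[
\int p=\frac c{N_j((0,T])}\int_{(0,T]}\frac{\lambda^{\mathrm p}(u)}{\lambda_j(u)}s(u)N_j(\d u).
\]
The last integral equals $\int_0^T\lambda^{\mathrm p}s\,\d u+O_\P(\sqrt T)$. By Chebyshev's inequality for the $G_n$, it is at least $T\eta_j\delta/2-O_\P(\sqrt T)$. The count $N_j((0,T])$ has mean and variance at most $CT$. Hence $a'_{jj}-a_{jj}\ge c/C$ with probability tending to one.

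An interval as in i) has the same distribution in both systems. In the confounded system it therefore contains both $a'_{jj}$ and $a_{jj}$ with probability at least $1-2\alpha$. So its length is at least $c/C$ with $P'$-probability at least $1-2\alpha-o(1)$. Step~1 now gives i).

\emph{Step 4: the confounded system is incomplete.} Let $\mathcal X$ be generated by all labelled events, and let $\nu_n$ be the number of primary events in $J_n$. Given $\mathcal X$, the $G_n$ are independent and Gamma distributed with shape $\eta_j/c+\nu_n$ and scale $ce^{-c\delta}$. The variables $W_n=G_n-\E[G_n|\mathcal X]$ are thus i.i.d. They are also conditionally independent and centred given $\mathcal X$, with $\E W_n^2\ge c/C$ and $\E W_n^4\le Cc^2$. We have
\[
\int_t^{t+1}(\lambda_j-\ell_{\theta_j})=X(t)+y(t)-\eta-\sum_l\int g_{lj}(v)N_l\big((t-v,t+1-v]\big)\,\d v ,
\]
where $\eta$ is the constant in $\theta_j$, the function $y$ is $\mathcal X$-measurable with bounded moments, and
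\[
X(t)=\sum_nW_nx_n(t),\qquad x_n(t)=\int_{J_n\cap(t,t+1]}e^{c(z-n\delta)}\,\d z .
\]
Write $A[\xi]=T^{-1}\int_1^{T-1}X(t)\xi(t)\,\d t$ and $F_l(v)=A\big[N_l((\cdot-v,\cdot+1-v])\big]$. Expanding the square gives
\[
U_j\ge A[X]-2|A[y]|-2B|A[1]|-2B\max_l\sup_{0\le v\le1}|F_l(v)| .
\]
Every unit window contains a whole block, so $\E A[X]\ge c/C$. The variance of $A[X]$ is at most $Cc^2/T$, since $X$ has finite range of dependence.

Each of $A[y]$, $A[1]$, $F_l(0)$ and $F_l'(v)$, for almost every $v$, has the form $T^{-1}\sum_nW_nz_n$. There are $O(T)$ terms, and the $z_n$ are $\mathcal X$-measurable with bounded fourth moments. For the derivative, this holds because the coefficient of $W_n$ in $TF_l(v)$ is Lipschitz in $v$ with constant $CN_l([n\delta-3,n\delta+3])$. By conditional orthogonality, each of these variables has second moment at most $Cc/T$. Since $\sup F_l^2\le2F_l(0)^2+2\int_0^1F_l'(v)^2\,\d v$, all subtracted terms are $O_\P(\sqrt{c/T})$. This is $o_\P(c)$, because $cT\to\infty$. Hence $U_j\ge c/C$ with probability tending to one, which proves ii).
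\end{proof}

By ii), a test with level $\alpha$ at $P$ has power at most $\alpha+\chi$ against a system with incompleteness of order $r_T$. So Theorem~\ref{thm:ci}~ii) and Theorem~\ref{thm:test}~i) are sharp up to the factor $\omega^3$. For $\beta=0$, no amount of data decides completeness within $\cS$.

\section{Example}\label{sec:ex}
\subsection{A graph without a single true edge}
Let a hidden Poisson vertex of rate $1/4$ excite two recorded vertices, each through the kernel $4e^{-t}$. There are no other edges and no other immigrants. Then $h=0$ and $\Lambda_1=\Lambda_2=1$, and all four covariance densities equal $2e^{-|t|}$. The Wiener--Hopf equations are solved by $g_{ij}(t)=e^{-3t}$, because
\[
2e^{-t}=e^{-3t}+2\int_0^\infty e^{-3y}\,2e^{-|t-y|}\,\d y,\qquad t>0 .
\]
The fitted Hawkes graph is subcritical and fully connected, with all weights $1/3$, and it matches the spectrum exactly. Its kernel at lag zero is the matrix of ones. In agreement with Theorem~\ref{thm:zero}, direct calculation gives $\E[e_i(0)e_j(0)]=2-2\int_0^\infty e^{-3y}\,2e^{-y}\d y=1$. The bias bound in Theorem~\ref{thm:zero}~ii) is attained as $v\downarrow0$.

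\subsection{The ten-type model}
The example model of \citet{ek16} has Gamma kernels of shape $6$ and kernels that are uniform on $[1,2]$. All of them vanish at lag zero. Hide vertex $4$, whose children are $3$, $5$ and $6$. By Corollary~\ref{cor:hidden}, $g_{jj}(0+)>0$ precisely for $j\in\{3,5,6\}$. By Theorem~\ref{thm:zero}, the fitted kernels into the six other recorded vertices are the causal ones.

If we truncate the Gamma kernels and rescale time so that all supports lie in $[0,1]$, then Section~\ref{sec:est} applies with $\beta=5$. When all ten vertices are recorded, the intervals have length $T^{-5/11}$, up to logarithms. This is close to the parametric rate, although the procedure is not told that nothing is hidden.

\section{Conclusion}\label{sec:con}
Completeness of a Hawkes graph can be tested when excitation vanishes at lag zero. The statistic that tests it also bounds the confounding bias, so causal confidence intervals do not have to assume completeness. The price is set by the onset of the kernels: at most logarithmic factors for a delay, the rate $T^{-\beta/(2\beta+1)}$ for a power onset, and impossibility for instantaneous self-excitation, which includes the exponential kernel.

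The results have limits. The constants and logarithms are not optimized, and practical use would need a calibration of the threshold. The test also rejects for nonlinearity, or for memory longer than the chosen time unit. Under real confounding, the intervals stay valid but need not shrink. The lower bounds refer to $\cS$, and smaller classes of confounders may allow more. Finally, (S3) excludes refractory periods, which can cancel the overdispersion caused by hidden input. An extension to that case would be important for spike trains.

\end{document}
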